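# Exact Equilibrium in Interacting Principal–Agent Games with Private Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** When several principals design mechanisms for their own teams, each principal's incentive constraints depend on what the others choose, and Myerson (1982) showed that a principals' equilibrium need not exist. The known general existence theorems weaken either the agents' incentive constraints or the principals' optimization. We show that neither has to be weakened in two broad classes of organizations, provided that values are private and principals can pay costly rewards under limited liability. The first class allows joint production, correlated multidimensional types, and finitely many hidden actions, and it contains every finite game with private values. The second allows arbitrary compact type and action spaces when types are independent and members have individual performance signals. Teams may have any size, and no single-crossing, concavity, or identification condition is imposed. Existence can fail without rewards, without private values, or when joint production is combined with a continuum of hidden actions. We also prove exact existence in budget-constrained contests between teams of any size, a problem left open by Roberson (2026).

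## 1. Introduction

The return to effort inside an organization usually depends on what rival organizations do. A bonus that motivates a sales force against one competitor may fail against a more aggressive one. Models of managerial competition, supply chains, and team contests therefore require an equilibrium among the designers of incentive schemes.

Myerson (1982) defined such an equilibrium. Each principal chooses her best mechanism among those that are incentive compatible given the other principals' mechanisms. He also gave a finite example with no equilibrium: an arbitrarily small change by one principal makes a valuable mechanism infeasible for the other, whose best response then jumps.

The general responses to this example change the solution concept. Myerson's quasi-equilibrium lets principals ignore some profitable deviations. Roberson (2026) lets agents forgo an expected gain of $\varepsilon$. He obtains exact equilibrium in a contest with one member per team, one-dimensional types, single crossing, a concave technology, and no hidden actions. This leaves open whether Myerson's own concept can be used in the standard environments of contract theory.

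We show that it can, under two economic assumptions. The first is that principals can pay rewards. The second is that values are private: a member's type and action affect his principal and teammates only through a contractible outcome, such as output or profit. Theorem 1 establishes exact equilibrium for teams of any size facing both adverse selection and moral hazard, under either of two production structures. In finite games, no condition on the production structure is needed. Theorem 2 treats contests in which risk-neutral members must be paid out of the team's winnings.

The main step is to show that a principal can repair her mechanism cheaply after a small change in its environment. With one agent, a small profit share does this. In a team, the repair leads some members to behave differently, which disturbs their teammates' incentives and calls for a larger repair. Proposition 2 shows that this feedback can destroy equilibrium. Our constructions remove it. Members may change their behavior, but prices and occasional reassignments ensure that each member's effect on his teammates' incentives stays exactly as it was.

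Section 2 discusses related work, and Section 3 adds rewards to Myerson's example. Sections 4 and 5 give the model and assumptions. Section 6 states the existence theorem and its limits, Section 7 treats contests, and Section 8 concludes. Proofs are in Appendices A–D.

## 2. Related Literature

The paper draws on three literatures. The first concerns existence with several principals. Myerson (1982) and Roberson (2026) are closest. Attar, Campioni, and Piaser (2023) and Forges, Koessler, and Salamanca (2024) study perfect Bayesian equilibrium, under which a deviating principal need not obtain her preferred continuation. We keep Myerson's requirement that she does. Our Theorem 1 and Roberson's approximate theorem are not nested: his needs neither rewards nor private values, while ours is exact and needs no baseline-dominant decision. The existence claim in his contest theorem is a special case of Theorem 2. Our compactness argument follows Milgrom and Weber (1985), Kadan, Reny, and Swinkels (2017), and Roberson (2026).

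The second literature converts approximately incentive-compatible mechanisms into exact ones. For a single agent, Madarász and Prat (2017) and Dütting, Roughgarden, and Talgam-Cohen (2021) use profit sharing. For several agents, Hartline, Kleinberg, and Malekian (2011), Bei and Huang (2011), Daskalakis and Weinberg (2012), and Cai, Oikonomou, Velegkas, and Zhao (2021) assign surrogate types at prices that preserve the distribution of reports. We use both ideas. The multi-agent results assume independent types, quasi-linear utility, and no hidden actions. With correlation and joint production, preserving the distribution of reports is not enough, because a member's true type and action also affect his teammates.

The third literature studies mediated contracts. Rahman and Obara (2010) and Rahman (2012) use secret random recommendations to detect deviations, and our audits are of this kind. Those papers ask which behavior can be enforced. We must also show that the additional information rents and risk premia vanish as the disturbance does.

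## 3. Myerson (1982) Example with Rewards

Each of two teams has one member, whose type is $\theta_A$ or $\theta_B$ with equal probability. The principal chooses $A$, $B$, or $C$. The member and principal receive $(1,6)$ if the decision matches the type, $(\zeta_j,0)$ if it matches the other type, and $(0,5)$ if it is $C$. In expectation,
$$\zeta_1=1+\Pr(\text{team 2 chooses }A\text{ or }B),\qquad \zeta_2=1+\Pr(\text{team 1 chooses }C).$$
Let $x$ and $x'$ be the probabilities of a match and a mismatch. The principal's gross payoff is $5+x-5x'$. Suppose she can add $w\ge0$ to the member's utility at cost $4w^2$.

Rewards alone do not restore equilibrium. If they depend only on the report and the decision, they cancel when the two truth-telling constraints are averaged, leaving $(\zeta_j-1)(x-x')\le0$. The principal therefore always matches if $\zeta_j=1$ and always chooses $C$ if $\zeta_j>1$. These best responses cycle, as in Myerson's original example.

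Now suppose that realized profit is contractible. Let each principal match the report with probability $1/2$, choose $C$ otherwise, and pay $w=1/2$ when profit is $6$. Then $\zeta_1=\zeta_2=3/2$, truth-telling is optimal, and each principal earns $5$. In any alternative mechanism, the averaged constraint implies $E[w\,\mathbf 1\{d\ne C\}]\ge(x-x')/2$. Since $4w^2\ge4w-1$, rewards cost at least $x-3x'$, and the principal earns at most $5-2x'$. The profile is thus an exact equilibrium.

## 4. Model

### 4.1 Primitive Spaces

There are $N$ teams. We describe one and omit its index; all primitives may differ across teams. Member $i\in\{1,\dots,n\}$ has a private type $t_i\in T_i$ and takes a hidden action $a_i\in A_i$. The principal makes a decision $d\in D$, which includes any observable actions, and can contract on an outcome $y\in Y$. These spaces are nonempty, compact, and metric. Write $T=\prod_iT_i$ and $A=\prod_iA_i$.

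The team's type law has full-support marginals $H_i$ and a continuous density $h\ge0$ with respect to $\bar H=\bigotimes_iH_i$.

### 4.2 Mechanisms and Payoffs

A mechanism is a pair of kernels $(m,\kappa)$. After reports $r\in T$, the kernel $m(\cdot\mid r)$ draws a decision and recommendations $(d,a)$. As in Myerson (1982), each member observes only his own recommendation before acting. After the outcome, $\kappa(\cdot\mid r,d,a,y)$ draws rewards $w\in\mathbb R^n_+$, measured in units of utility.

The *law* of the mechanism is $\mu=\bar H\otimes m$. Other teams matter through the profile $z$ of their laws. Given $z$, the outcome has density $f(y\mid t,a,d;z)$ with respect to a full-support probability $\nu$ on $Y$. Member $i$ and the principal receive
$$u_i(t,a,d,y;z)+w_i\qquad\text{and}\qquad v(t,a,d,y;z)-\sum_ic_i(w_i).$$

This reduced form results from integrating out the other teams. If types are independent across teams and rivals affect only payoffs, then $u_i$ and $v$ are expectations over the rivals' play. If rivals affect only the outcome, then $f$ is its conditional density given the team's types, and types may be correlated across teams.

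### 4.3 Principals' Problems

Suppose type $t_i$ reports $r_i$ and responds to recommendations according to a Borel *plan* $\delta:A_i\to A_i$. With $a'=(\delta(a_i),a_{-i})$, his payoff is
$$G_i(t_i,r_i,\delta;z)=\int\big[u_i(t,a',d,y;z)+w_i\big]\,h(t)\,f(y\mid t,a',d;z)\;\kappa(dw\mid r_i,t_{-i},d,a,y)\,\nu(dy)\,m(dd,da\mid r_i,t_{-i})\,\bar H_{-i}(dt_{-i}).$$
Write $U_i(t_i;z)=G_i(t_i,t_i,\mathrm{id};z)$.

The mechanism is *feasible at $z$* if its expected reward cost is finite and, for each $i$, there is an $H_i$-conull set $T_i^*$ such that
$$\max\{0,\;G_i(t_i,r_i,\delta;z)\}\le U_i(t_i;z)<\infty\qquad\text{for all }t_i,r_i\in T_i^*\text{ and all }\delta.\tag{1}$$
Condition (1) imposes truth-telling, obedience, and interim participation. Reports outside $T_i^*$ can be redirected to a fixed report in $T_i^*$, so omitting them loses nothing.

Let $V^*(z)$ be the supremum of the principal's expected payoff, under truthful and obedient play, over the mechanisms feasible at $z$.

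**Definition 4.1.** A *principals' equilibrium* is a profile of mechanisms such that, for every team, the mechanism is feasible at the profile $z$ of the other teams' laws and attains $V^*(z)$.

## 5. Mechanism Topology and Assumptions

The laws of team $j$ form the set $M_j$ of probabilities on $T\times D\times A$ with marginal $\bar H$. Under narrow convergence, $M_j$ is compact, convex, and metrizable. Thus $z$ ranges over a compact metric space.

**Assumption 1 (Continuity).** The functions $f$, $u_i$, and $v$ are jointly continuous in all their arguments, including $z$.

Fix $\bar u\ge1$ bounding $|u_i|$ and $|v|$.

**Assumption 2 (Costly rewards).** Each $c_i:\mathbb R_+\to\mathbb R_+$ is continuous and nondecreasing, with $c_i(0)=0$ and $c_i(w)/w\to\infty$.

This holds when a member's utility of money is unbounded and its marginal utility tends to zero. A growth condition is needed for compactness: with linear costs, even a lone principal may have no optimal randomized contract (Castiglioni, Marchesi, and Gatti, 2023).

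**Assumption 3 (Private values).** The function $u_i$ does not depend on $(t_{-i},a_{-i})$, and $v$ does not depend on $(t,a)$.

Types and actions may still affect profit and teammates' welfare through $y$. We consider two production structures.

**Definition 5.1.** A team has *discrete joint production* if the following hold.

- **(J1)** Each $A_i$ is finite.
- **(J2)** Each $T_i$ is a finite union of disjoint closed sets, called *classes*, and $h$ and $f$ depend on types only through their classes.
- **(J3)** Either every $T_i$ is finite, or all of the following hold:
  - each class is a point, or a Euclidean box on which $H_i$ has a density bounded away from zero;
  - for each $z$, $u_i$ is Hölder continuous in $t_i$ on each class, uniformly in $(a_i,d,y)$;
  - $\log c_i(w)=o(w)$ as $w\to\infty$.

A class describes a member's productivity and information, and classes may be arbitrarily correlated. Within a class, preferences may vary in many dimensions. The outcome need not reveal who did what; it may be just success or failure.

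**Definition 5.2.** A team has *individual monitoring* if $h\equiv1$, $Y=\prod_iY_i$, $\nu=\bigotimes_i\nu_i$,
$$f(y\mid t,a,d;z)=\prod_if_i(y_i\mid t_i,a_i,d;z)$$
for continuous positive densities $f_i$, and $u_i$ depends on $y$ only through $y_i$.

Here the type and action spaces are arbitrary compact metric spaces, and profit may depend on the signals in any continuous way. Every one-member team with $f>0$ qualifies.

## 6. Equilibrium Existence

### 6.1 Exact Equilibrium

**Theorem 1 (Exact equilibrium).** *Suppose Assumptions 1–3 hold and each team has either discrete joint production or individual monitoring. Then a principals' equilibrium exists.*

Taking each type to be its own class gives the following result for Myerson's original setting.

**Corollary 1 (Finite games).** *Under Assumptions 1–3, a principals' equilibrium exists whenever type and hidden-action sets are finite, for every prior and every production technology.*

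The theorem follows by a fixed-point argument from a property of each principal's own problem.

**Proposition 1 (Continuity of the value).** *Under the hypotheses of Theorem 1, $V^*(z)$ is attained and is continuous in $z$.*

The proof uses only that $z$ lies in a compact metric space. The proposition therefore also shows that a single principal's value is robust to small changes in preferences and technology.

Attainment and upper semicontinuity follow from compactness (Appendix A). The substance is lower semicontinuity, which fails in Myerson's example.

Under joint production (Appendix B), we summarize a member's effect on everyone else by a finite-dimensional *footprint*. With small probability the member is placed in reserve, where strong incentives let the principal direct his footprint. The rest of the time he pays fines, collected through rare audits, that keep his footprint within the range the reserve can offset. The key estimate is an exponential moment bound on the fines. It shows that the stakes in an audit of probability $\alpha$ need grow only like $\log(1/\alpha)$, so the audits' cost vanishes despite risk aversion.

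Under individual monitoring (Appendix C), audits are unnecessary. Prices on reports insulate members from one another, and a small option on net profit makes them resolve near-ties in the principal's favor.

### 6.2 Role of the Assumptions

Section 3 shows that the principal's part of Assumption 3 cannot be dropped. The same is true of three other hypotheses.

**Proposition 2 (Nonexistence).** *For each of the following, there is a two-team game that has no principals' equilibrium and otherwise satisfies Assumptions 1–3 and (J1)–(J3):*

1. *rewards are unavailable;*
2. *one member's utility depends directly on a teammate's hidden action;*
3. *the two members of one team have action set $[0,1]$.*

In the third example there is no private information and every outcome has probability at least $1/16$. Each member wants to stay ahead of the other, so an arbitrarily small disturbance escalates, and no small reward can stop it. Thus Corollary 1 does not extend to all compact games.

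## 7. Exact Equilibrium in Team Contests

In the contest of Roberson (2026), everyone is risk neutral and rewards must come out of the team's winnings. This falls outside Assumption 2, so we treat it separately.

Types are independent across teams and distributed within each team as in Section 4.1. Principal $j$ assigns a production plan $x_j$ in a compact metric space $X_j$, which costs member $i$ the amount $k_{ij}(t,x_j)$. The team wins $W_j(x_1,\dots,x_N)\ge0$. Costs and winnings are continuous.

A mechanism is a kernel from reports to a production plan and shares $\gamma_i\ge0$ with $\sum_i\gamma_i\le1$. Member $i$ receives $\gamma_iW_j-k_{ij}$, and the principal keeps the remaining winnings. Feasibility again means incentive compatibility and interim participation.

**Theorem 2 (Contests between teams of any size).** *Suppose each team has a production plan $x_j^0$ such that*
$$\min_{x_{-j}}W_j(x_j^0,x_{-j})>\sum_i\max_t\,k_{ij}(t,x_j^0)^+.\tag{2}$$
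*Then a principals' equilibrium exists.*

With one member, (2) is Roberson's profitable pooling condition. The theorem drops his monotonicity, concavity, Lipschitz, and single-crossing conditions, and it allows correlated multidimensional types. He identifies the joint delivery of several interim rewards from one prize as the obstacle to larger teams. Our proof does not need to characterize the deliverable rewards. It repays every shortfall, report profile by report profile, from the surplus of the pooling plan.

## 8. Conclusion

With private values and costly rewards, Myerson's equilibrium exists in every finite game and in large classes of games with continuous types or actions. It also exists in budget-constrained contests between teams of any size.

Two cases remain open. Outside the contest, we have not treated members with a continuum of possible beliefs about their teammates. In addition, our counterexample with continuous actions uses a kinked technology, and we do not know whether smooth joint production guarantees existence.

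## Appendix A. Compactness and the Fixed Point

We use the following standard results.

- **Fixed points** (Fan, 1952; Glicksberg, 1952). On a nonempty compact convex subset of a locally convex Hausdorff space, a self-correspondence with closed graph and nonempty convex values has a fixed point. Hence a game on such sets has a Nash equilibrium if payoffs are continuous and concave in own strategy.
- **Bayesian games** (Milgrom and Weber, 1985). A Bayesian game with compact metric type and action spaces, continuous payoffs, and a prior absolutely continuous with respect to the product of its marginals has an equilibrium.
- **Revelation principle** (Myerson, 1982). Suppose an indirect mechanism has an equilibrium with finite expected cost in which almost every type has a nonnegative payoff. The direct mechanism that plays this equilibrium for the members is feasible and gives the same payoffs.
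- **Error bound** (Hoffman, 1952). If $\{x\ge0:Bx=b\}$ is nonempty, the distance to it from any $x\ge0$ is at most a constant times $|Bx-b|$.

**Lemma A.1.** *At every $z$, some feasible mechanism gives the principal at least $-\bar u-\sum_ic_i(\bar u)$.*

*Proof.* Fix any decision, pay every member $\bar u$, and let the members play an equilibrium of the resulting Bayesian game. ∎

**Lemma A.2.** *Let $z_k\to z$. For each $k$, take a mechanism feasible at $z_k$ with law $\mu_k$ and payoff $V_k$. Suppose $\mu_k\to\mu$ and $\inf_kV_k>-\infty$. Then some mechanism with law $\mu$ is feasible at $z$ and has payoff at least $\limsup_kV_k$.*

*Proof.* Let $\Lambda_k=\mu_k\otimes\nu\otimes\kappa_k$, a probability on the compact space $T\times D\times A\times Y\times[0,\infty]^n$. Pass to a subsequence along which $V_k$ tends to its limit superior and $\Lambda_k\to\Lambda$. The marginal of $\Lambda$ on the first four factors is $\mu\otimes\nu$. Disintegrating $\Lambda$ gives a mechanism with law $\mu$ and possibly infinite rewards. We use the convention $0\cdot\infty=0$.

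*Payoffs.* The weights $\ell_k=hf(\cdot;z_k)$ converge uniformly to $\ell=hf(\cdot;z)$, and expected reward costs are bounded by some $\bar C$. Truncating rewards at $K$ and then letting $K\to\infty$ gives
$$\int\sum_ic_i(w_i)\,\ell\,d\Lambda\le\liminf_k\int\sum_ic_i(w_i)\,\ell_k\,d\Lambda_k.$$
Gross payoffs converge, so the payoff claim follows. Moreover, rewards are finite $\ell\Lambda$-almost everywhere.

*Constraints for almost every pair.* Fix a member $i$. Let $G^K$ be his payoff with rewards truncated at $K$, extended linearly to randomized plans. Let $g\ge0$ be continuous on $T_i^2$, and let $\varrho$ be a continuous map from $A_i$ to the probabilities on $A_i$.

The quantity $\iint g(t,r)G^K(t,r,\varrho)\,dH_i\,dH_i$ converges along the sequence, because it integrates uniformly convergent continuous functions against $H_i\otimes\Lambda_k$. The quantity $\iint g(t,r)U(t)\,dH_i\,dH_i$ also converges, because
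$$\int(w_i-K)^+\ell_k\,d\Lambda_k\le\bar C\sup_{w\ge K}\frac{w}{c_i(w)}$$
tends to zero as $K\to\infty$, uniformly in $k$.

Hence, in the limit, almost every pair $(t,r)$ satisfies $0\le U(t)<\infty$ and $G^K(t,r,\varrho)\le U(t)$, simultaneously for all integers $K$ and all $\varrho$ in a countable uniformly dense family. For such a pair, the inequality extends to every continuous $\varrho$. It then extends to every Borel plan. Indeed, a Borel plan is a uniform limit of finite-valued plans, and the indicator vector of a finite-valued plan is an $L^1$ limit of continuous simplex-valued maps under the law of the recommendation.

*A common conull set.* Let $T'$ be a conull set of types for which these inequalities hold at almost every report. Choose countably many $t^l\in T'$ such that the points $(t^l,U(t^l))$ are dense in the graph of $U$ over $T'$. For all $r$ in one conull set, $G^K(t^l,r,\delta)\le U(t^l)$ for all $l$, $K$, and $\delta$. Since $G^K(\cdot,r,\delta)$ is continuous, the same inequality holds at every $t\in T'$. Let $K\to\infty$ and intersect the two conull sets.

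Finally, replace infinite rewards by zero. This weakly lowers deviation payoffs and changes $U$ only on a null set. ∎

*Proof of Proposition 1.* Lemmas A.1 and A.2 and compactness of $M_j$ show that $V^*$ is attained and upper semicontinuous. Propositions B.1 and C.1 below show that it is lower semicontinuous. ∎

*Proof of Theorem 1.* Let $BR_j(z)\subset M_j$ be the set of laws of mechanisms that are optimal at $z$. It is nonempty by Proposition 1. It is convex because all payoffs are linear under random mixtures of mechanisms.

Suppose $z_k\to z$ and $\mu_k\to\mu$, with $\mu_k\in BR_j(z_k)$. Lemma A.2 gives a mechanism with law $\mu$, feasible at $z$, whose payoff is at least $\lim_kV^*(z_k)=V^*(z)$. So $BR_j$ has closed graph. The product of these correspondences has a fixed point, and optimal mechanisms with those laws form a principals' equilibrium. ∎

## Appendix B. Joint Production

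**Proposition B.1.** *Under Assumptions 1–3 and discrete joint production, $V^*$ is lower semicontinuous.*

Fix $z_0$ and a mechanism feasible at $z_0$ with payoff $V_0$. For $z$ near $z_0$, we construct a feasible mechanism with payoff nearly $V_0$ or more.

The construction has two parameters, $\beta\in(0,1/4]$ and $\alpha\in(0,\beta/n]$. The letters $C,C_0,C_1,\dots$ denote constants that depend only on the primitives at $z_0$. We omit the member index where possible.

### B.1 Finitely Many Reports

Partition each class into finitely many sets of positive probability, called *slots*, on each of which changing the type changes $u_i(\cdot;z_0)$ by at most $\alpha$. Write $p(R)$ for the probability of slot $R$, $b(R)$ for its class, and $R(t)$ for the slot containing $t$.

Let $p_{\min}$ be the smallest slot probability over all members. With finite types we use singletons, so $p_{\min}$ does not depend on $\alpha$. Otherwise, (J3) allows us to take $p_{\min}\ge\alpha^C$ for small $\alpha$.

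In the *slot mechanism*, each member names a slot. The principal draws his report from $H_i$ conditioned on that slot, runs the original mechanism, and truncates rewards at a level $K$. A member is *honest* if he names his own slot and obeys.

Let $g(t,R,\delta)$ be a member's payoff at $z_0$ against honest teammates. By (J2) and private values, it is the average of $G^K(t,r,\delta;z_0)$ over $r\in R$. Choose $K$ so that truncation lowers each honest payoff by at most $\alpha$. This is possible because the loss depends only on the slot.

Within a slot, changing the true type changes $G$ by at most $\alpha$. So for every type $t$, every $r\in R(t)\cap T_i^*$, and every $r'\in T_i^*$, condition (1) gives
$$G(t,r',\delta)\le U(r)+\alpha,\qquad G(t,r,\mathrm{id})\ge U(r)-\alpha.$$
Averaging over $r$ and $r'$ and truncating yields
$$g(t,R,\delta)\le g(t,R(t),\mathrm{id})+3\alpha,\qquad g(t,R(t),\mathrm{id})\ge-2\alpha.\tag{B.1}$$
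Honest play gives the principal at least $V_0$.

### B.2 Footprints

Fix a full-support probability $\nu_D$ on $D$. For a class $b$ and action $a$ of member $i$, define the function
$$\varphi(b,a):\ (b_{-i},a_{-i},d,y)\longmapsto h(b,b_{-i})\,f(y\mid b,b_{-i},a,a_{-i},d;z_0).$$
We use the $L^2$ inner product of the product measure under which teammates' classes follow their marginals, their actions are uniform, $d\sim\nu_D$, and $y\sim\nu$. Every $\varphi(b,a)$ integrates to one. These functions span a finite-dimensional space $E$ of continuous functions, on which the $L^2$ and supremum norms are equivalent.

For a plan $\delta$, put
$$\Phi(b,\delta)=\big(\varphi(b,\delta(s))\big)_{s\in A_i}\in E^{A_i},\qquad\tau(b)=\Phi(b,\mathrm{id}).$$
The inner product on $E^{A_i}$ is the average over $s$ of the coordinate inner products.

Suppose a member's slot, true class, and plan have joint law $x$. His *footprint* is
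$$X(R)=\sum_{b,\delta}x(R,b,\delta)\,\Phi(b,\delta).$$
It is *neutral* if $X(R)=p(R)\tau(b(R))$ for every $R$, as it is under honest play.

The same definitions apply when the message is a class $b'$ in place of a slot. In that case we call $x(b',b,\delta)$ a *flow*. A flow has $b$-marginal $H_i$, and it is neutral if $X(b')=H_i(b')\tau(b')$ for every $b'$.

**Lemma B.2.** *Consider any mechanism with these messages and with recommendations in $A$, evaluated at $z_0$. However the other members behave, replacing one member's honest play by neutral play changes neither the principal's payoff nor the payoff of any type of any teammate.*

*Proof.* Write these payoffs as integrals against the product of the type marginals. By private values and (J2), the member's true type and action enter only through the factor $hf$, which is $\varphi(b,\delta(s))$ when his recommendation is $s$. Integrating over his type and plan, with message $R$ and recommendation $s$ held fixed, gives $X(R)_s$. This is the same under neutral and honest play. ∎

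Let $P(b)$ be the convex hull of $\{\varphi(b,a):a\in A_i\}$. Let $F(b,s)$ be the smallest face of $P(b)$ that contains $\varphi(b,s)$. Say that $(b,\delta)$ *fits* $b'$ if
$$P(b)=P(b')\quad\text{and}\quad\varphi(b,\delta(s))\in F(b',s)\ \text{ for every }s.$$

**Lemma B.3.** *There are vectors $\pi(b')\in E^{A_i}$ and numbers $\pi_0(b)$ such that*
$$\langle\pi(b'),\Phi(b,\delta)\rangle\le\pi_0(b)-\mathbf 1\{(b,\delta)\text{ does not fit }b'\}$$
*for all $b',b,\delta$, and $\langle\pi(b),\tau(b)\rangle=\pi_0(b)$ for all $b$.*

*Proof.* We first show that a neutral flow puts all its mass on fitting triples. Integrating the neutrality condition shows that $b'$, like $b$, has law $H_i$.

Fix $e\in E$ and let $\chi(b)=\max_{P(b)}\langle e,\cdot\rangle$. Apply neutrality at a coordinate $s$ for which $\varphi(b',s)$ attains $\chi(b')$. This gives
$$\chi(b')\le\mathbb E[\chi(b)\mid b'].$$
The two sides have the same mean, so equality holds. Therefore
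$$\mathbb E\big[(\chi(b)-\chi(b'))^2\big]=\mathbb E[\chi(b)^2]-\mathbb E[\chi(b')^2]=0.$$
Since $e$ was arbitrary, $P(b)=P(b')$ on the support of the flow. Neutrality now expresses $\varphi(b',s)$ as a convex combination of points of $P(b')$. Every point with positive weight must lie in $F(b',s)$.

Thus the linear program that maximizes the mass of non-fitting triples over neutral flows has value zero, and the honest flow solves it. Let $-\pi(b')$ and $\pi_0(b)$ be optimal dual variables for the neutrality and marginal constraints. Dual feasibility is the stated inequality. Complementary slackness with the honest flow gives the equality. ∎

Define the polyhedral cone
$$\mathcal C(b)=\{(\omega x_s)_s:\ \omega\ge0,\ x_s\in F(b,s)\},$$
and call $\omega$ the *mass* of such an element. Since $\varphi(b,s)$ is in the relative interior of $F(b,s)$, the point $\tau(b)$ is in the relative interior of $\mathcal C(b)$. Hence
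$$Q(b)=\{q\in\operatorname{span}\mathcal C(b):\ \langle q,\cdot\rangle\ge0\text{ on }\mathcal C(b),\ \langle q,\tau(b)\rangle=1\}$$
is compact and convex, and it generates the dual cone within the span.

For $X\in\mathcal C(b)$, let $\Gamma_b(X)=\max_{q\in Q(b)}\langle q,X\rangle$. Mass is a linear functional represented by an element of $Q(b)$. This and the bipolar theorem give
$$\Gamma_b(X)\ge\operatorname{mass}(X),\qquad \Gamma_b(X)\le\omega\ \Longrightarrow\ \omega\tau(b)-X\in\mathcal C(b).\tag{B.2}$$

We need two constants, chosen to work for every member. By Hoffman's bound, there is $C_0$ such that each flow is within $\ell^1$ distance $C_0\sum_{b'}|X(b')-H_i(b')\tau(b')|$ of a neutral flow. By compactness, there is $C_1$ such that $|\langle q,\Phi(b,\delta)\rangle|\le C_1$ for all $b'$, all $q\in Q(b')$, and all $(b,\delta)$.

### B.3 The New Mechanism

Set
$$\varepsilon=(2\bar u+5)\alpha,\qquad\lambda=\frac{\log(1+\beta/2)}{\varepsilon},\qquad\eta=\frac{\log(3/p_{\min})}{\lambda},\qquad M=\frac{(C_1+2)\eta}{\alpha},$$
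and $C_2=8\bar uC_0+1$. Then
$$\eta>\varepsilon,\qquad M\le\frac C\beta\log\frac3{p_{\min}}.\tag{B.3}$$

For each member, the mechanism has three parameters, to be determined below:

- *fines* $q(R)\in\{\theta\hat q:\ 0\le\theta\le\eta,\ \hat q\in Q(b(R))\}$;
- *reserve fines* $\psi(b')\in E^{A_i}$ with $|\psi(b')|\le C_2$;
- a *reassignment lottery* $\xi(R,\delta\mid b')$ over slots and plans.

Each member names a slot $R$ and a class $b'$. He then receives a recommendation and is told whether he is *active* or *in reserve*, and nothing else. A pure choice is therefore $(R,\delta;b',\delta')$, where $\delta$ is his active plan and $\delta'$ his reserve plan. The principal secretly selects one of the following events.

1. **Calibration**, with probability $\beta$. All members are in reserve. The decision is drawn from $\nu_D$, and the recommendations $s_i$ are independent and uniform. Member $i$ is paid a constant minus $\psi_i(b_i')_{s_i}$, evaluated at $(b'_{-i},s_{-i},d,y)$. The constant is chosen so that this reward always lies in $[3\bar u+1,C]$.

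2. **Audit of member $i$**, with probability $\alpha$ for each $i$. The decision and recommendations are drawn as in calibration. Member $i$ is active, and the others are in reserve and unpaid. Member $i$ is paid a constant plus $[M\pi_i(b(R_i))-q_i(R_i)/\alpha]_{s_i}$, evaluated at $(b'_{-i},s_{-i},d,y)$. The constant is chosen so that this reward always lies in $[0,CM]$.

3. **Production**, with probability $\bar p=1-\beta-n\alpha$. Each member is independently placed in reserve with probability $\beta$, and the slot mechanism is run. An active member uses the slot he named. For a reserve member, the principal draws $(R,\delta)$ from $\xi(\cdot\mid b')$, enters $R$ for him, and recommends $\delta(s)$ when the slot mechanism recommends $s$. Only active members are paid.

Let $X$ be the footprint of a member's active choices and $X'$ that of his reserve choices. Put
$$Z(R)=\sum_{b,\delta}H_i(b)\,\xi(R,\delta\mid b)\,\Phi(b,\delta).$$
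If $X'$ is neutral, his footprint in production is $(1-\beta)X+\beta Z$. Call the member *balanced* if both $X'$ and $(1-\beta)X+\beta Z$ are neutral.

Suppose all his teammates are balanced. By Lemma B.2, his payoff at $z_0$ is the same as if they were honest in every event and never reassigned. For type $t$ in class $b$, this payoff is a constant plus
$$\bar p(1-\beta)\,g(t,R,\delta)+\alpha k(t,\delta)+\big\langle\alpha M\pi(b(R))-q(R),\Phi(b,\delta)\big\rangle+\beta k'(t,b',\delta')-\beta\big\langle\psi(b'),\Phi(b,\delta')\big\rangle.\tag{B.4}$$
Here $\alpha k$ is his expected non-monetary utility from his own audit, and $\beta k'$ is that from the events in which he is in reserve. Those events have total probability at most $3\beta$. So $|k|\le\bar u$ and $|k'|\le3\bar u$. The term $k'$ depends continuously on his own $\xi$.

### B.4 Choosing the Parameters

For arbitrary parameters and teammates' strategies, let $\Delta$ be a member's actual payoff at $z$ minus his actual payoff at $z_0$. It is a function of his type and choice. Rewards are uniformly bounded. So for all $z$ close enough to $z_0$, we have $|\Delta|\le\alpha$, and the principal's payoffs at $z$ and $z_0$ also differ by at most $\alpha$. Fix such a $z$.

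Consider an auxiliary game with $2n$ players. Member $i$ chooses a joint law $\sigma_i$ of type and pure choice, with type marginal $H_i$. He maximizes the expectation of (B.4) plus $\Delta$. A *controller* for member $i$ chooses $(q,\psi,\xi)$ to maximize
$$\sum_R\Big\langle q(R),\,X(R)-\frac{p(R)\tau(b(R))}{1-\beta}\Big\rangle+\sum_{b'}\big\langle\psi(b'),\,X'(b')-H_i(b')\tau(b')\big\rangle-\sum_R\big|(1-\beta)X(R)+\beta Z(R)-p(R)\tau(b(R))\big|.$$
Strategy sets are compact and convex, and payoffs are continuous and concave in own strategy. Fix a Nash equilibrium. In it, almost every type chooses optimally, and each controller optimizes the three sums separately.

**Lemma B.4.** *In this equilibrium, every member is balanced.*

*Proof.* *Step 1: the reserve flow is neutral.* Let $e=\sum_{b'}|X'(b')-H_i(b')\tau(b')|$. By the controller's optimality, the second sum equals $C_2e$.

The member can reach a neutral flow by changing reserve choices with probability at most $C_0e$. This saves $\beta C_2e$ in reserve fines. It loses at most $(6\bar u\beta+2\alpha)C_0e\le8\bar u\beta C_0e$ through $k'$ and $\Delta$. Since $C_2>8\bar uC_0$, we have $e=0$.

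*Step 2: active choices fit.* Let $\theta(R)=\langle q(R),\tau(b(R))\rangle\in[0,\eta]$. Compare a type's active choice with $(R(t),\mathrm{id})$, holding his reserve choice fixed. By (B.1), (B.4), and Lemma B.3, almost surely
$$\langle q(R),\Phi(b,\delta)\rangle+\alpha M\,\mathbf 1\{(b,\delta)\text{ does not fit }b(R)\}\le\theta(R(t))+\varepsilon.\tag{B.5}$$
For a non-fitting choice, the left side is at least $-C_1\eta+\alpha M=2\eta$, while the right side is at most $\eta+\varepsilon<2\eta$. So almost every choice fits. Consequently $X(R)\in\mathcal C(b(R))$, and the fines paid are nonnegative.

*Step 3: no fine reaches its cap.* Write $\Gamma(R)=\Gamma_{b(R)}(X(R))$. The controller's optimality implies that the total fine paid at $R$ is $\langle q(R),X(R)\rangle=\theta(R)\Gamma(R)$. It also implies
$$\theta(R)>0\ \Rightarrow\ \Gamma(R)\ge\frac{p(R)}{1-\beta},\qquad\Gamma(R)>\frac{p(R)}{1-\beta}\ \Rightarrow\ \theta(R)=\eta.\tag{B.6}$$

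Let $\Psi(x)=e^{\lambda x}-1$. By (B.2), the users of slot $R$ have mass at most $\Gamma(R)$. Add fictitious users who pay no fine until the mass equals $\Gamma(R)$. The average fine is then $\theta(R)$. By Jensen's inequality and (B.6), the integral of $\Psi(\text{fine})$ over the users of $R$ is at least
$$\Gamma(R)\Psi(\theta(R))\ge(1+\beta)\,p(R)\Psi(\theta(R)).$$
Summing over slots and applying (B.5),
$$(1+\beta)\sum_Rp(R)\Psi(\theta(R))\le\sum_Rp(R)\Psi(\theta(R)+\varepsilon).$$
With $S=\sum_Rp(R)e^{\lambda\theta(R)}$, this reads $(1+\beta)(S-1)\le(1+\beta/2)S-1$. Hence $S\le2$, and
$$\theta(R)\le\lambda^{-1}\log(2/p_{\min})<\eta\qquad\text{for every }R.$$
By (B.6), $\Gamma(R)\le p(R)/(1-\beta)$ for every $R$.

*Step 4: the reserve fills the gap.* By Step 3 and (B.2),
$$\frac{p(R)\tau(b(R))-(1-\beta)X(R)}{\beta}=\big(\omega(R)\,x_s(R)\big)_s\tag{B.7}$$
for some $\omega(R)\ge0$ and $x_s(R)\in P(b(R))$.

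For a polytope $P$, let $H_i(P)$ be the total probability of the classes with $P(b)=P$. By Step 2, the slots of these classes are used by exactly the types in these classes. Taking masses in (B.7) shows that $\omega(R)$ sums to $H_i(P)$ over these slots.

Define a lottery as follows. Given $b$, draw a slot $R$ with $P(b(R))=P(b)$, with probability $\omega(R)/H_i(P(b))$. Then draw each $\delta(s)$ so that $\varphi(b,\delta(s))$ has mean $x_s(R)$, which is possible because $x_s(R)\in P(b)$. For this lottery, $Z(R)$ equals (B.7), so the controller's third sum is zero. The equilibrium lottery must therefore make it zero as well. ∎

### B.5 Proof of Proposition B.1

Give the mechanism the equilibrium parameters. All members are balanced. So for every choice, (B.4) plus $\Delta$ is the member's actual payoff at $z$, up to a constant. Thus $(\sigma_i)_i$ is an exact equilibrium of the mechanism at $z$.

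Consider a type who chooses honestly. By (B.1) and the lower bounds on audit and calibration rewards, he obtains at least
$$-2\alpha-\alpha\bar u-3\beta\bar u+\beta(3\bar u+1)-\alpha=\beta-(\bar u+3)\alpha.$$
Participation therefore holds when $\alpha$ is small.

At $z_0$, the principal earns at least $V_0$ conditional on production. This follows from Lemma B.2, since withholding the reserve members' rewards only lowers her cost. By the revelation principle,
$$V^*(z)\ge\bar pV_0-(\beta+n\alpha)\bar u-\beta\sum_ic_i(C)-\alpha\sum_ic_i(CM)-\alpha$$
for all $z$ near $z_0$.

Fix $\beta$ and let $\alpha\to0$. With finite types, (B.3) shows that $M$ stays bounded. Otherwise $M=O(\log(1/\alpha))$, and (J3) gives $c_i(CM)\le\alpha^{-1/2}$ for small $\alpha$. In both cases $\alpha c_i(CM)\to0$. Letting $\beta\to0$ then gives $\liminf_{z\to z_0}V^*(z)\ge V_0$. ∎

## Appendix C. Individual Monitoring

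**Proposition C.1.** *Under Assumptions 1–3 and individual monitoring, $V^*$ is lower semicontinuous.*

*Proof.* Fix a mechanism $(m,\kappa)$ feasible at $z_0$ with payoff $V_0$. Choose $\bar f$ such that $f$ and all $f_i$ take values in $[1/\bar f,\bar f]$. We choose parameters in the following order: $L\ge\bar u$ large, $\beta\le1/2$ small, $\eta$ small, and $\varepsilon\le\beta$ small.

*Step 1: individual rewards.* When computing $w_i$, replace each teammate's signal by a simulated draw from $f_k(\cdot\mid r_k,a_k,d;z_0)$, where $r_k$ and $a_k$ are his report and recommendation. Do this independently for each $i$. No function $G_i(\cdot;z_0)$ changes, and neither does $V_0$, because costs are additive across members. A member's payoff now depends on his teammates only through their reports.

Let $\Lambda=\bar H\otimes m\otimes\nu\otimes\kappa$ for the modified mechanism. Since $f\ge1/\bar f$, reward costs are $\Lambda$-integrable. So
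$$\vartheta(L)=2^n\bar f\int\Big(\sum_ic_i(w_i)+\bar u-L\Big)^+d\Lambda$$
tends to zero as $L\to\infty$.

Apply (1) to one fixed type. Since $f_i\ge1/\bar f$, the $\Lambda$-expectation of $w_i$ given the report $r_i$ is bounded over $r_i\in T_i^*$. Hence $G_i(t,r,\delta;z)$ is uniformly continuous in $(t,\delta,z)$, uniformly in $r\in T_i^*$, where plans carry the uniform metric. In particular,
$$\bar U_i(t)=\sup_{r\in T_i^*,\,\delta}G_i(t,r,\delta;z_0)$$
is continuous and agrees with $U_i(\cdot;z_0)$ on the dense set $T_i^*$. It is therefore nonnegative.

*Step 2: finitely many reports and recommendations.* Partition $T_i$ into finitely many slots of small diameter and positive probability $p_i(R)$. The nearest-point cells of a fine net will do. In the slot mechanism, a member names a slot, his report is drawn from $H_i$ conditioned on it, and his recommendation is rounded to a fine finite net $S_i\subset A_i$ before he sees it. Rewards are computed from the unrounded recommendations.

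Plans now lie in the compact space $A_i^{S_i}$, and $\mathrm{id}$ denotes the obedient plan. Let $g_i(t,R,\delta)$ be the member's payoff at $z$ when his teammates' slots have laws $p_k$. If the slots and nets are fine enough and $z$ is close enough to $z_0$, Step 1 gives
$$g_i(t,R,\delta)\le\bar U_i(t)+\varepsilon,\qquad g_i(t,R(t),\mathrm{id})\ge\bar U_i(t)-\varepsilon.\tag{C.1}$$
It also gives a number $p_0>0$, depending on $\beta$ but not on $\eta$ or $\varepsilon$, such that for every $t$,
$$p_i\big(\{R:\ g_i(t,R,\mathrm{id})\ge\bar U_i(t)-\beta/2\}\big)\ge p_0.\tag{C.2}$$
Indeed, this set contains every slot that meets a ball around $t$ whose radius depends only on $\beta$. By compactness and full support, the probabilities of such balls are bounded away from zero.

*Step 3: an option on profit.* Let $\Pi=v(d,y;z)-\sum_ic_i(w_i)$ be net profit in the slot mechanism, and let $O=(\Pi+L)^+\in[0,2L]$.

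A strategy $\sigma_i$ is a joint law of type, slot, and plan, with type marginal $H_i$. Let $x_i$ be its slot marginal. The expected value $\bar O(\sigma)$ of $O$ is continuous, and linear in each $\sigma_i$. For the honest profile $\sigma^0$, continuity of the densities and of $v$ gives $\bar O(\sigma^0)\ge L+V_0-\varepsilon$, after refining the choices in Step 2 if necessary.

Let $\sigma^*$ maximize
$$\sum_i\int g_i\,d\sigma_i+\eta\,\bar O(\sigma)\qquad\text{subject to}\qquad(1-\beta)x_i(R)\le p_i(R)\ \text{ for all }i,R.$$
From now on, $x_i$ refers to $\sigma_i^*$. Comparing with $\sigma^0$ and using (C.1),
$$\bar O(\sigma^*)\ge L+V_0-\varepsilon-2n\varepsilon/\eta.\tag{C.3}$$

*Step 4: slot prices are small.* Let $\hat g_i(t,R,\delta)$ be $g_i(t,R,\delta)$ plus $\eta$ times the expected value of $O$ given $(t,R,\delta)$ and $\sigma^*_{-i}$. Then $\sigma_i^*$ maximizes $\int\hat g_i\,d\sigma_i$ subject to finitely many linear constraints, which $\sigma_i^0$ satisfies strictly.

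So there are multipliers $q_i(R)\ge0$, positive only where the constraint binds, such that almost every type maximizes $\hat g_i(t,R,\delta)-q_i(R)$ under $\sigma_i^*$. Put $\varepsilon'=2\varepsilon+2\eta L$. Comparing with honest play gives
$$\frac{\beta}{1-\beta}\sum_Rq_i(R)p_i(R)=\sum_Rq_i(R)\big(x_i(R)-p_i(R)\big)\le\varepsilon'.$$
By (C.2), every type therefore has a choice worth at least $\bar U_i(t)-\beta/2-\varepsilon'/(\beta p_0)$. A slot $R$ with a positive price is used, and it gives its users at most $\bar U_i(t)+\varepsilon'-q_i(R)$. Hence
$$q_i(R)\le\beta/2+\varepsilon'+\varepsilon'/(\beta p_0)\le\beta$$
when $\eta$ and $\varepsilon$ are small.

*Step 5: the new mechanism.* Each member names a slot $R$. Independently across members, he is then placed in reserve with probability $\beta$ and told so. A reserve member's slot is replaced by a draw from $(p_i-(1-\beta)x_i)/\beta$. He receives no recommendation, acts as he likes, and is paid the flat reward
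$$\bar u+2-(1-\beta)q_i(R)/\beta\in[\bar u+1,\bar u+2].$$
The slot mechanism is run on the resulting slots, and the other members receive its recommendations and rewards. If nobody is in reserve, each member also receives $\eta O/(1-\beta)^{n-1}$.

Under $\sigma^*$, each teammate's final slot has law exactly $p_k$. So member $i$'s payoff is
$$(1-\beta)\big[\hat g_i(t,R,\delta)-q_i(R)\big]+\beta\big[\bar u+2+I_i(t)\big].$$
Here $I_i(t)\ge-\bar u$ is his best expected non-monetary utility in reserve, and it does not depend on $(R,\delta)$. Thus $\sigma^*$, together with a measurable selection of optimal reserve actions, is an exact equilibrium at $z$. Honest play yields at least $-(\varepsilon+\beta)+2\beta\ge0$, so participation holds.

*Step 6: the principal's payoff.* For accounting purposes, draw the slot mechanism's rewards for reserve members too. The law of reports, decision, unrounded recommendations, outcome, and these rewards has density at most $2^n\bar f$ with respect to $\Lambda$. This is true both unconditionally and conditional on nobody being in reserve. In both cases, $(-\Pi-L)^+$ has expectation at most $\vartheta(L)$.

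Conditional on nobody being in reserve, (C.3) shows that the expectation of $\Pi$ is at least
$$V_0-\varepsilon-2n\varepsilon/\eta-\vartheta(L).$$
The option pays only when $\sum_ic_i(w_i)\le2L$, which confines rewards to a bounded set. Its cost therefore tends to zero with $\eta$.

The event that someone is in reserve has probability at most $n\beta$. Its contribution to the principal's payoff is at least
$$-n\beta\Big(L+\sum_ic_i(\bar u+2)\Big)-\vartheta(L).$$

Choosing $L,\beta,\eta,\varepsilon$ in that order makes the total shortfall from $V_0$ as small as desired, for all $z$ near $z_0$. The revelation principle completes the proof. ∎

## Appendix D. Proofs of Proposition 2 and Theorem 2

### D.1 Proof of Proposition 2

In all three games, team 2 has a passive member and its principal chooses $d\in\{0,1\}$. She earns $d\,(1/4-e)$, where $e$ is the expected value of a statistic of team 1's actions. Let $\zeta=\Pr(d=1)$. No member has private information.

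We show that every optimal mechanism of team 1 has $e=0$ when $\zeta=0$, and $e>1/4$ when $\zeta>0$. Principal 2's unique best decision is then $1$ in the first case and $0$ in the second, so there is no equilibrium.

*Part 1.* Team 1 has one member with action $a\in\{0,1\}$. Let $y=a$, $u=\zeta a$, $v=-y$, and $e=E[a]$. When $\zeta=0$, the principal recommends $a=0$. When $\zeta>0$, only $a=1$ is obeyed without rewards.

*Part 2.* Team 1 has two members and an uninformative outcome. Member 1 chooses $a\in\{0,1\}$, and member 2 is passive. Let $u_1=\zeta a$, $u_2=-a$, $v=0$, $c_i(w)=w^2$, and $e=E[a]$. When $\zeta=0$, optimality requires $a=0$, since otherwise member 2 must be compensated. When $\zeta>0$, only $a=1$ is obeyed, because rewards cannot respond to the action.

*Part 3.* Team 1 has two members with actions in $[0,1]$. For $\{i,k\}=\{1,2\}$, let $x_i=\min\{a_i,2a_k\}$. The outcome consists of two independent signals in $\{0,1\}$ with $\Pr(y_i=1)=1/4+x_i/2$. Let
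$$u_i=y_i+\zeta\sqrt{a_i},\qquad v=-y_1-y_2,\qquad c_i(w)=48(w+w^2),\qquad e=E[\min\{a_1,a_2\}].$$
One may read $y_i$ as a private benefit that member $i$ can extract only under cover of his teammate's activity.

The principal's payoff is at most $-1/2$. When $\zeta=0$, the profile $(0,0)$ is obeyed without rewards and attains this bound. Any optimal mechanism must then have $x_1=x_2=0$ almost surely, so $e=0$.

Now let $\zeta>0$. The profile $(1,1)$ is obeyed without rewards and yields $-3/2$. An optimal mechanism therefore has $E[w_1+w_2]\le1/48$.

Raising $a_i$ by $\Delta$ raises $x_i$ by at most $\Delta$ and $x_k$ by at most $2\Delta$. Each value of each signal has probability at least $1/4$. So the probability of every outcome is multiplied by at least $1-6\Delta$, and the deviator loses at most a fraction $6\Delta$ of his expected reward.

It follows that action $0$ is recommended with probability zero. Otherwise, moving from $0$ to a small $\Delta$ would gain an amount of order $\sqrt\Delta$ and lose one of order $\Delta$.

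Next consider doubling a recommendation $a_i\in(0,1/2]$. This never lowers expected non-monetary utility, and it raises $E[y_i]$ by $a_i/2$ whenever $a_k\ge a_i$. Obedience thus requires
$$\tfrac12\Pr(a_k\ge a_i\mid a_i)\le6\,E[w_i\mid a_i]$$
for almost every such $a_i$. Integrating and summing over the two members,
$$\Pr\big(\min\{a_1,a_2\}\le1/2\big)\le12\,E[w_1+w_2]\le1/4.$$
Therefore $e\ge3/8$. ∎

### D.2 Proof of Theorem 2

Fix a team and omit its index. Let $\bar W(x;z)$ be its expected winnings from production plan $x$ when its rivals' laws are $z$. This function is jointly continuous.

Because types are independent across teams, shares matter only through the expected payments $p_i=\gamma_i\bar W(x;z)$. Conversely, any $p\ge0$ with $\sum_ip_i\le\bar W(x;z)$ is delivered by the shares $p_i/\bar W(x;z)$, with $0/0=0$. We may therefore describe mechanisms by laws on $T\times X\times[0,\max W]^n$ with marginal $\bar H$.

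In these variables, the incentive and participation constraints do not involve $z$. They define a convex set $\mathcal K$. This set is compact by the proof of Lemma A.2, applied with decision $(x,p)$ and $w\equiv0$; that proof does not use private values. The feasible set at $z$ is
$$\Big\{\mu\in\mathcal K:\ \int\Big(\sum_ip_i-\bar W(x;z)\Big)^+d\mu=0\Big\}.$$
It is convex and has closed graph. It contains the constant mechanism $(x^0,\bar k)$, where $\bar k_i=\max_tk_i(t,x^0)^+$. The principal's payoff is jointly continuous, and linear in her own law. As in the proof of Theorem 1, it remains to show that her value is lower semicontinuous.

Let $s>0$ be the slack in (2). Take a mechanism feasible at $z_0$ and a number $\alpha\in(0,1)$. Let $z$ be close enough to $z_0$ that $|\bar W(x;z)-\bar W(x;z_0)|\le\alpha s$ for all $x$. After the reports, draw $(x,p)$ from the given mechanism and put
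$$p'=p\,\min\{1,\bar W(x;z)/\bar W(x;z_0)\},$$
with $p'=0$ if the denominator vanishes. Then $\sum_ip_i'\le\bar W(x;z)$ and $\sum_i(p_i-p_i')\le\alpha s$.

With probability $1-\alpha$, implement $(x,p')$. With probability $\alpha$, implement
$$\Big(x^0,\ \bar k+\frac{1-\alpha}{\alpha}(p-p')\Big).$$
These last payments sum to at most $\sum_i\bar k_i+s\le\bar W(x^0;z)$, so the budget constraint holds in both events.

Given the draw $(x,p)$, the expected payment is exactly $(1-\alpha)p+\alpha\bar k$. Each type's payoff from each report is thus $1-\alpha$ times its original value, plus a nonnegative term that does not depend on the report. The new mechanism is feasible at $z$, and the principal's payoff has changed by $O(\alpha)$. Letting $\alpha\to0$ proves lower semicontinuity. ∎

## References

Attar, A., E. Campioni, and G. Piaser (2023). Equilibrium (non-)existence in games with competing principals. *Economics Letters* 222, 110932.

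Bei, X., and Z. Huang (2011). Bayesian incentive compatibility via fractional assignments. *Proceedings of SODA*.

Cai, Y., A. Oikonomou, G. Velegkas, and M. Zhao (2021). An efficient ε-BIC to BIC transformation and its application to black-box reduction in revenue maximization. *Proceedings of SODA*; arXiv:1911.10172.

Castiglioni, M., A. Marchesi, and N. Gatti (2023). Designing menus of contracts efficiently: The power of randomization. *Artificial Intelligence* 318.

Daskalakis, C., and S. M. Weinberg (2012). Symmetries and optimal multi-dimensional mechanism design. *Proceedings of ACM EC*.

Dütting, P., T. Roughgarden, and I. Talgam-Cohen (2021). The complexity of contracts. *SIAM Journal on Computing* 50, 211–254.

Fan, K. (1952). Fixed-point and minimax theorems in locally convex topological linear spaces. *Proceedings of the National Academy of Sciences* 38, 121–126.

Forges, F., F. Koessler, and A. Salamanca (2024). Interacting mechanisms: A perspective on generalized principal–agent problems. *Journal of Mathematical Economics* 114, 103023.

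Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proceedings of the American Mathematical Society* 3, 170–174.

Hartline, J. D., R. Kleinberg, and A. Malekian (2011). Bayesian incentive compatibility via matchings. *Proceedings of SODA*.

Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. *Journal of Research of the National Bureau of Standards* 49, 263–265.

Kadan, O., P. J. Reny, and J. M. Swinkels (2017). Existence of optimal mechanisms in principal-agent problems. *Econometrica* 85, 769–823.

Madarász, K., and A. Prat (2017). Sellers with misspecified models. *Review of Economic Studies* 84, 790–815.

Milgrom, P. R., and R. J. Weber (1985). Distributional strategies for games with incomplete information. *Mathematics of Operations Research* 10, 619–632.

Myerson, R. B. (1982). Optimal coordination mechanisms in generalized principal–agent problems. *Journal of Mathematical Economics* 10, 67–81.

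Rahman, D. (2012). But who will monitor the monitor? *American Economic Review* 102, 2767–2797.

Rahman, D., and I. Obara (2010). Mediated partnerships. *Econometrica* 78, 285–308.

Roberson, B. (2026). Interacting principal-agent games. arXiv:2602.20281, November version.
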